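\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}
\usepackage[british]{babel}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\WM}{\mathscr{W}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\Pinv}{\mathcal{P}^{\mathrm{inv}}}
\newcommand{\Pfin}{\mathcal{P}^{\mathrm{inv,fin}}}
\newcommand{\Ique}{I^{\mathrm{que}}}
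\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }

\begin{document}

\title{A quenched large deviation principle for words\\
in an arbitrary ergodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birkner and den Hollander~\cite{BdH} obtained a quenched large deviation principle
(LDP) for the empirical process of the words into which a renewal process cuts a
Brownian path, assuming that the renewal times have a regular density with a
polynomial tail. We prove the quenched LDP in every stationary ergodic environment.
No mixing or moment condition is imposed, and the renewal times need not have a
density. The LDP is weak in general, which cannot be avoided, and is full under
exponential tightness. At finite mean word length the rate function is the sum of a
conditional entropy of the cut points and a search cost, which measures how far one
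must travel to find stretches of environment with given statistics. For Brownian
motion the search cost is the specific relative entropy. This gives the LDP of
\cite{BdH} without its regularity assumption.

For tails between polynomial and exponential, we find a series test that is necessary
and sufficient for the quenched LDP to hold in all ergodic environments. Log-normal
tails pass the test and stretched exponential tails fail it.
\end{abstract}


\section{Introduction and main results}
\label{intro}

A renewal process running through a random environment divides it into pieces, called
words. Once the environment is frozen, words with atypical statistics can only be
produced by moving the cut points, and a heavy-tailed renewal process can do this by
jumping to rare stretches of the environment. For i.i.d.\ letter sequences the
resulting \emph{quenched} LDP is due to Birkner, Greven and den
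Hollander~\cite{BGdH10,BGdH23}, following work of Birkner~\cite{Bi08} on exponential
tails. Den Hollander and Poisat~\cite{dHP14} extended it to letter sequences with
summable variation. Birkner and den Hollander~\cite{BdH} passed to continuous time,
with a Brownian path as the environment. For polynomial tails all these results rest
on a fractional moment estimate, which needs disjoint stretches of the environment to
be independent up to a constant factor.

Here we show that ergodicity is enough, and that the rate function keeps its shape
once a relative entropy is replaced by a quantity defined through recurrence. We also
determine the lighter subexponential tails for which the same is true.

Section~\ref{setting} introduces the model, Section~\ref{LDPs} contains the results,
and Section~\ref{disc} relates them to earlier work. Section~\ref{proof} reduces the
main theorem to three propositions, which are proved in Section~\ref{props}.
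Section~\ref{further} treats Brownian motion and lighter tails. Appendix~\ref{topo}
contains two topological lemmas and Appendix~\ref{summax} a combinatorial inequality.


\subsection{Ergodic environments in continuous time}
\label{setting}

Let $\Omega$ be a Polish space with a jointly continuous flow $(\theta^t)_{t\in\R}$.
The \emph{environment} $X$ is a random element of $\Omega$ whose law $\nu$ is invariant
and ergodic under the flow. The main example is the \emph{path setting}
\begin{equation}
\label{pathsetting}
\Omega=\{\omega\in C(\R)\colon\,\omega(0)=0\},\qquad
\theta^t\omega=\omega(t+\cdot)-\omega(t),
\end{equation}
in which $X$ is any continuous process with stationary ergodic increments.

Let $\tau=(\tau_i)_{i\in\Z}$ be i.i.d.\ with law $\rho$ on $(0,\infty)$ and independent
of $X$, and put $T_0=0$ and $T_i-T_{i-1}=\tau_i$. We assume that
\begin{equation}
\label{tail}
\rho \text{ is non-lattice and }
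\lim_{t\to\infty}\frac{\log\rho((t,t+c_*])}{\varphi(t)}=-1
\text{ for some } c_*>0,
\end{equation}
where $\varphi$ is of one of the following two types.
\begin{itemize}
\item[(P)] \emph{Polynomial tail:} $\varphi(t)=\alpha\log(1+t)$ with
$\alpha\in(1,\infty)$.
\item[(L)] \emph{Lighter tail:} $\varphi$ is a concave increasing bijection of
$[0,\infty)$ with $\varphi(t)/\log t\to\infty$ and $\varphi(t)/t\to0$ as $t\to\infty$.
In this case we put $\alpha=\infty$.
\end{itemize}
We write $\psi=\varphi^{-1}$. The law $\rho$ may be singular or purely atomic.

On $\Sigma=\Omega\times(0,\infty)^\Z$ define the shift
$\sigma(\omega,\tau)=(\theta^{\tau_1}\omega,(\tau_{i+1})_{i\in\Z})$. The
\emph{empirical process seen from the cut points} is
\begin{equation}
\hR_N=\frac1N\sum_{i=0}^{N-1}\delta_{\sigma^i(X,\tau)}\in\cP(\Sigma).
\end{equation}
All spaces of measures carry the weak topology, and $Q(f)=\int f\,dQ$. We write
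$\Pr_\omega$ and $\E_\omega$ for probability and expectation given $X=\omega$, and
$\sL$ for law.

In the path setting, the $i$-th \emph{word} is
$Y^{(i)}=(\tau_i,(\theta^{T_{i-1}}X)(\cdot\wedge\tau_i))$. It lies in the space $F$ of
pairs $(t,f)$, where $t>0$ and $f\in C([0,\infty))$ vanishes at $0$ and is constant on
$[t,\infty)$. We use the metric $|t-t'|+\|f-f'\|_\infty$, which induces the same
topology as the metric in \cite{BdH}. The \emph{empirical process of words}
$R_N\in\Pinv(F^\N)$ is the average of the Dirac measures at the $N$ shifts of the
periodic extension of $(Y^{(1)},\dots,Y^{(N)})$. Cutting and concatenating identify
$\Pinv(F^\N)$ with the set $\Pinv(\Sigma)$ of $\sigma$-invariant laws
(Lemma~\ref{words}).


\subsection{Large deviation principles}
\label{LDPs}

For $Q\in\Pinv(\Sigma)$ let $m_Q=\E_Q[\tau_1]$, and let $\Pfin(\Sigma)$ be the set
where $m_Q<\infty$. For $Q$ in this set,
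\begin{equation}
\Psi_Q=\frac1{m_Q}\,\E_Q\Big[\int_0^{\tau_1}\delta_{\theta^s\omega}\,ds\Big]
\end{equation}
is a flow-invariant law on $\Omega$. Put
$\cR_\nu=\{Q\in\Pfin(\Sigma)\colon\,\Psi_Q=\nu\}$.

The rate function has two ingredients. The first is the \emph{conditional entropy of
the cut points},
\begin{equation}
\label{Jdef}
J(Q)=\E_Q\Big[h\Big(Q\big(\tau_1\in\cdot\mid\omega,(\tau_i)_{i\le0}\big)
\,\Big|\,\rho\Big)\Big],\qquad Q\in\Pinv(\Sigma),
\end{equation}
where $h(\cdot\mid\cdot)$ is relative entropy. It does not involve $\nu$.

For the second, let $\cA$ be the family of non-empty finite unions of bounded intervals
$[a,b)\subset[0,\infty)$. For $A\in\cA$, let $|A|$ be its Lebesgue measure and $k(A)$
its number of components. The \emph{gaps} of $A$ are the bounded components of
$[0,\infty)\setminus A$. Put
\begin{equation}
\Gamma_\varphi(A)=\sum_{G\text{ gap of }A}\varphi(|G|),\qquad
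\mu_A(\omega)=\frac1{|A|}\int_A\delta_{\theta^t\omega}\,dt.
\end{equation}
The \emph{search cost} of $\Psi\in\cP(\Omega)$ in the environment $\omega$ is
\begin{equation}
\label{Sdef}
S_\varphi(\Psi;\omega)=\sup_{V\ni\Psi}\ \sup_{M\ge1}\
\inf\Big\{\frac{\Gamma_\varphi(A)}{|A|}\colon\,
A\in\cA,\ \mu_A(\omega)\in V,\ |A|\ge Mk(A)\Big\},
\end{equation}
where $V$ runs over open sets and $\inf\emptyset=\infty$. Thus we collect long
stretches of $\omega$ that together look like $\Psi$, and we pay $\varphi(t)$ for
skipping a stretch of length $t$. The function $S_\varphi(\cdot\,;\omega)$ is lower
semi-continuous, and is infinite unless $\Psi$ is flow-invariant. We write $\Gamma$ and
$S$, without index, when $\varphi(t)$ is replaced by $\log(1+t)$.

Recall that the \emph{weak} LDP consists of the lower bound for open sets and the upper
bound for compact sets.

\begin{theorem}
\label{main}
{\rm\bf [Quenched LDP]}\\
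Let $\rho$ satisfy \eqref{tail} with a tail of type {\rm (P)}, and let $\nu$ be any
invariant ergodic law. The following hold for $\nu$-a.e.\ $X$.\\
{\rm (a)} The laws $\sL(\hR_N\mid X)$ satisfy the weak LDP on $\cP(\Sigma)$ with rate
$N$ and with the deterministic convex rate function
\begin{equation}
\label{envelope}
\Ique(Q)=\sup_{U\ni Q\ \mathrm{open}}\ \inf_{Q'\in U\cap\cR_\nu}J(Q').
\end{equation}
{\rm (b)} The function $S(\cdot\,;X)$ equals a deterministic convex function
$S(\cdot\mid\nu)$, and
\begin{equation}
\label{formula}
\Ique(Q)=J(Q)+\alpha\,m_Q\,S(\Psi_Q\mid\nu),\qquad Q\in\Pfin(\Sigma).
\end{equation}
Elsewhere $\Ique$ is the lower semi-continuous extension of \eqref{formula}.\\
{\rm (c)} If the laws $\sL(\hR_N)$ are exponentially tight, as they are when $\nu$ has
compact support, then the full LDP holds and $\Ique$ has compact level sets.\\
In the path setting, {\rm (a)--(c)} also hold for $R_N$ on $\Pinv(F^\N)$.
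\end{theorem}

Let $\WM$ be the two-sided Wiener measure and $Q_{\rho,\WM}$ the law of the i.i.d.\
word sequence that it produces. As in \cite{BdH}, $H(Q\mid Q_{\rho,\WM})$ is the
specific relative entropy per word and $H(\Psi\mid\WM)$ the specific relative entropy
per unit of time. The latter is set equal to $\infty$ for non-invariant $\Psi$.

\begin{theorem}
\label{brownian}
{\rm\bf [Brownian environment]}\\
Let $\rho$ satisfy \eqref{tail} with a tail of type {\rm (P)}, and let $\nu=\WM$. Then
$S(\cdot\mid\WM)=H(\cdot\mid\WM)$, and
\begin{equation}
\label{identity}
J(Q)+m_QH(\Psi_Q\mid\WM)=H(Q\mid Q_{\rho,\WM})\qquad\text{if } m_Q<\infty.
\end{equation}
For $\WM$-a.e.\ $X$, the laws $\sL(R_N\mid X)$ satisfy the full LDP. The rate function
equals
\begin{equation}
\label{BdHformula}
H(Q\mid Q_{\rho,\WM})+(\alpha-1)\,m_QH(\Psi_Q\mid\WM)
\end{equation}
when $m_Q<\infty$, and is the lower semi-continuous extension of \eqref{BdHformula}
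elsewhere. Its level sets are compact, and it vanishes only at $Q_{\rho,\WM}$.
\end{theorem}

One might expect lighter tails to be easier, since they make rare stretches harder to
reach. This is true only up to a precise threshold.

\begin{theorem}
\label{sharp}
{\rm\bf [Series test]}\\
Let $\rho$ satisfy \eqref{tail} with a tail of type {\rm (L)}, and consider the
condition
\begin{equation}
\label{test}
\sum_{k\in\N}\frac{\psi(\lambda^k)}{\psi(\lambda^{k+1})}<\infty
\qquad\text{for all }\lambda>1.
\end{equation}
{\rm (a)} If \eqref{test} holds, then the conclusions of Theorem~{\rm\ref{main}} hold
for every invariant ergodic $\nu$, with $S_\varphi$ in place of $\alpha S$.\\
{\rm (b)} If \eqref{test} fails, then there is a process $X$ with stationary ergodic
increments and $1$-Lipschitz paths such that, almost surely, the laws $\sL(R_N\mid X)$
do not satisfy the weak LDP with rate $N$ for any rate function.
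\end{theorem}

Condition \eqref{test} holds for $\varphi(t)\sim(\log t)^p$ with $p>1$, and for
$\varphi(t)\sim\exp[(\log t)^b]$ with $0<b<1$. It fails for $\varphi(t)=t^\gamma$ with
$0<\gamma<1$. It is automatic in case (P).


\subsection{Discussion}
\label{disc}

{\bf 0.} The following informal argument explains why no mixing is needed. Suppose that
a window of length $R$ is favourable with probability $p$. By the ergodic theorem,
disjoint favourable windows can be found at mean spacing $O(R/p)$. Because $\varphi$ is
concave, the renewal process can visit them one after the other at an average cost of
at most about $\varphi(R/p)$ each, \emph{however they are clustered}. Such a trajectory
covers a distance that is linear in its number of steps, and in that regime the ergodic
theorem limits what can be gained. So the gain per window is at most about
$\varphi(R/p)$, which is an upper bound on $p$. The resulting maximal inequality,
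\eqref{maximal} below, takes the place of the fractional moment estimate. The series in
\eqref{test} is the associated Borel--Cantelli sum.

\medskip\noindent
{\bf 1.} In \cite[Theorem 1.2]{BdH}, $\rho$ has a density $\bar\rho$ with
$\log\bar\rho(t)/\log t\to-\alpha$. In addition, the support of $\rho$ is a half-line,
and $\bar\rho$ is continuous and positive in its interior and regularly varying at its
endpoint. The first assumption alone implies \eqref{tail}. Hence
Theorem~\ref{brownian} shows that the additional assumptions are not needed for the
LDP, as was expected in \cite[Section 1.3]{BdH}. The identity \eqref{identity} is a
rigorous form of a relation used heuristically in the same section. Our proofs do not
use the quenched results of \cite{BGdH10,BGdH23,BdH}.

\medskip\noindent
{\bf 2.} Quenched LDPs in general ergodic environments are known in two related
situations. Rassoul-Agha, Sepp\"al\"ainen and Yilmaz~\cite{RS11,RSY13} treat walks with
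\emph{bounded} steps at the process level. Their rate function is a lower
semi-continuous regularisation of a Donsker--Varadhan entropy \cite{DV83}, and
\eqref{envelope} has the same form. Den Hollander and Zamparo~\cite{dHZ} allow heavy
tails, but consider renewal-reward processes up to a \emph{fixed time}. In both
situations the part of the environment that can be reached grows only linearly with the
rate of the LDP. In case (P) it grows exponentially, and this produces the second term
in \eqref{formula}.

The set $\cR_\nu$ originates in \cite{Bi08}, and variational problems over this set are
compared with the quenched rate function in \cite{BdHO15}.
Proposition~\ref{lower} is in the spirit of the conditional LDPs of Comets~\cite{Co89}
and Sepp\"al\"ainen~\cite{Se93}. Jumping between occurrences of a rare pattern is the
strategy behind the lower bounds in \cite{BGdH10,dHP14}. We use it for the upper bound
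as well.

\medskip\noindent
{\bf 3.} Theorem~\ref{main} applies, for instance, to fractional Brownian motion with
any Hurst index. For Hurst index larger than $\tfrac12$ the upper bound fails for some
closed sets (Remark~\ref{fbm}), so part (c) does need a hypothesis. The non-lattice
assumption is also needed: if $\rho(\N)=1$ and the flow is the rotation of $\R/\Z$,
then the $\Omega$-marginal of $\hR_N$ is $\delta_X$, and no deterministic rate function
exists.

\medskip\noindent
{\bf 4.} We do not treat $\alpha=1$. For $m_Q=\infty$ we describe the rate function
only as a lower semi-continuous extension. In the Brownian case \cite{BdH} also
represents this extension as a limit over truncations and states that it is affine. We
do not address these two properties.


\section{Proof of Theorem~\ref{main}}
\label{proof}

We prove Theorem~\ref{sharp}(a) at the same time, so $\varphi$ may be of either type.
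Section~\ref{prep} collects the tools, Section~\ref{three} states three propositions,
and Sections~\ref{existence}--\ref{identification} derive the theorem from them.


\subsection{Preparation: compactification, entropy and steering}
\label{prep}

\subsubsection{Compactification}

For a sequence of laws $P_N$ on a metric space, define the \emph{local rates}
\begin{equation}
I_-(Q)=-\inf_{U\ni Q}\limsup_{N\to\infty}\frac1N\log P_N(U),\qquad
I_+(Q)=-\inf_{U\ni Q}\liminf_{N\to\infty}\frac1N\log P_N(U),
\end{equation}
with $U$ open. If $I_-=I_+$, then the weak LDP holds with this rate function.
Conversely, the rate function of a full LDP equals both $I_-$ and $I_+$
\cite[Theorems 4.1.11 and 4.1.18]{DZ98}.

By Lemma~\ref{embed}, $\Omega$ is an invariant Borel subspace of a compact metric space
with a continuous flow. Passing to this larger space does not affect $J$, $S_\varphi$
or the local rates. It does not affect $\cR_\nu$ either, because $\Psi_Q=\nu$ forces
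$Q(\omega\in\Omega)=1$. \emph{In Sections~\ref{proof}--\ref{props} we therefore assume
that $\Omega$ is compact}, except when we prove part (c).

The laws of $\hR_N$ under $\Pr_\omega$ are then exponentially tight, uniformly in
$\omega$. Indeed, take $v\colon(0,\infty)\to[0,\infty)$ with compact level sets and
$\E e^{v(\tau_1)}<\infty$. The function $\bar v=\sum_j2^{-|j|-2}v(\tau_j)$ has compact
level sets in $\Sigma$, and $\E_\omega e^{N\hR_N(\bar v)}\le(\E e^{v(\tau_1)})^N$.

\subsubsection{Test functions and entropy}

Let $\sC$ be the class of continuous functions on the compact space
$\Omega\times[0,\infty]^\Z$ that depend only on $\omega$ and
$\tau_{1-\ell},\dots,\tau_\ell$, for some $\ell\in\N$ called the \emph{range}. This
class is separable in the supremum norm $\|\cdot\|$ and generates the topology of
$\cP(\Sigma)$. For $f\in\sC$ and $q\in\N_0$ put
\[
f_q=\sum_{\ell\le i\le q-\ell}f\circ\sigma^i.
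\]
This sum depends only on $\omega,\tau_1,\dots,\tau_q$, and differs from
$\sum_{0\le i<q}f\circ\sigma^i$ by at most $2\ell\|f\|$. By uniform continuity, for
every $\eps>0$ there is an $\eta\in(0,1]$ such that
\begin{equation}
\label{uc}
|f_q(\theta^s\omega,\tau)-f_q(\omega,\tau)|\le\eps q
\qquad\text{for all }|s|\le\eta\text{ and all }q,\omega,\tau.
\end{equation}
Let $\sC_0$ be the set of $f\in\sC$ that do not depend on $(\tau_i)_{i\ge2}$ and satisfy
$\int e^f\rho(d\tau_1)\equiv1$.

\begin{lemma}
\label{Jlemma}
For $Q\in\Pinv(\Sigma)$ we have $J(Q)=\sup_{f\in\sC_0}Q(f)$. In particular, $J$ is
convex. If $a<J(Q)$, then $Q$ has a neighbourhood $U$ with
$\Pr_\omega(\hR_N\in U)\le e^{-Na}$ for all $N$ and $\omega$.
\end{lemma}

\begin{proof}
Let $Q_j$ be the law of $(\omega,(\tau_i)_{i\le j})$. Then
$J(Q)=h(Q_1\mid Q_0\otimes\rho)$. By the variational formula for relative entropy
\cite[Lemma 6.2.13]{DZ98}, this is the supremum of
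$Q(u)-\log\int e^u\,d(Q_0\otimes\rho)$ over $u\in\sC$ not depending on
$(\tau_i)_{i\ge2}$. By Jensen's inequality the expression does not decrease when $u$ is
replaced by $u-\log\int e^u\rho(d\tau_1)\in\sC_0$. This gives the formula. The last
claim follows from Markov's inequality, since $\E_\omega e^{N\hR_N(f)}=1$ for
$f\in\sC_0$.
\end{proof}

\subsubsection{Steering the renewal process}

The function $\varphi$ is subadditive. By \eqref{tail}, for all $r>0$ and
$\eps\in(0,1)$ there is a $C$ with
\begin{equation}
\label{tailupper}
\rho([t,t+r])\le Ce^{-(1-\eps)\varphi(t)},\qquad t\ge0.
\end{equation}
For a matching lower bound on short intervals we need several steps.

\begin{lemma}
\label{steer}
For $\eta\in(0,1]$ and $\lambda>1$ there are constants $t_0,n_0,C_0$ and a measurable
map $\mathsf n\colon[t_0,\infty)\to\{1,\dots,n_0\}$ such that
$\Pr(T_{\mathsf n(t)}\in[t,t+\eta))\ge e^{-C_0-\lambda\varphi(t)}$ for all $t\ge t_0$.
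\end{lemma}

\begin{proof}
Since $\rho$ is non-lattice, there is a $t_0>0$ such that every open interval of length
$\eta/4$ in $[t_0,\infty)$ meets the support of some $T_n$
\cite[Section V.4a, Lemma 2]{Fe71}. Using a grid of mesh $\eta/4$, we see that for $t$
in any bounded subset of $[t_0,\infty)$ the interval $[t,t+\eta/2)$ is hit by some
$T_n$, with $n$ bounded and with probability bounded away from $0$.

For large $t$, divide $(t-t_0-c_*,t-t_0]$ into $\lceil2c_*/\eta\rceil$ equal parts. By
\eqref{tail}, one of them has mass at least $e^{-\lambda\varphi(t)}$. Let $s$ be its
left endpoint. Take one step into this part, and then apply the previous observation to
$t-s\in[t_0,t_0+c_*]$. Finally, let $\mathsf n(t)$ be the smallest number of steps for
which the claimed bound holds.
\end{proof}

An \emph{itinerary} is a list $(y_j,q_j)_{j=1}^B$ with $t_0\le y_1<\dots<y_B$ and
$q_j\in\N_0$. We put $y_0=0$. We say that $\tau$ \emph{follows} the itinerary if the
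following happens for $j=1,\dots,B$ in turn. The current renewal point $z$, initially
$0$, satisfies $y_j-z\ge t_0$, and the next $\mathsf n(y_j-z)$ steps, called a
\emph{link}, end in $[y_j,y_j+\eta)$. The $q_j$ steps after that form the \emph{block}
$\beta_j\in(0,\infty)^{q_j}$, whose sum we denote by $|\beta_j|$.

Let $G\ge0$ be a measurable function of the blocks that vanishes unless
$y_j+|\beta_j|+t_0+1\le y_{j+1}$ for all $j<B$. Lemma~\ref{steer} and the strong Markov
property give
\begin{equation}
\label{itinerary}
\E\big[G;\ \tau\text{ follows the itinerary}\big]\ge
\exp\Big[-BC_0-\lambda\sum_{j=1}^B\varphi(y_j-y_{j-1})\Big]
\int G\,d\rho^{\otimes(q_1+\dots+q_B)}.
\end{equation}


\subsection{Three propositions}
\label{three}

The first two propositions hold in every environment and do not need \eqref{test}. By
the embedding above, they are valid for Polish $\Omega$ too.

\begin{proposition}
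\label{lower}
Let $Q\in\Pfin(\Sigma)$ and $m=m_Q$. Suppose that $\omega_n\in\Omega$, $A_n\in\cA$ and
$N_n\in\N$ satisfy $|A_n|/k(A_n)\to\infty$, $\mu_{A_n}(\omega_n)\to\Psi_Q$ and
$|A_n|/N_n\to m$. Then, for every neighbourhood $U$ of $Q$,
\[
\liminf_{n\to\infty}\frac1{N_n}\log\Pr_{\omega_n}(\hR_{N_n}\in U)
\ge-J(Q)-m\limsup_{n\to\infty}\frac{\Gamma_\varphi(A_n)}{|A_n|}.
\]
\end{proposition}

For $M\in\N$, the intervals $[(j-1)M,jM)$, $j\in\N$, are called \emph{$M$-cells}.

\begin{proposition}
\label{coarse}
Let $Q\in\Pfin(\Sigma)$, $m=m_Q$, $a<J(Q)$, $\eps\in(0,1)$ and $M\in\N$, and let $V$ be
a neighbourhood of $\Psi_Q$. Then $Q$ has a neighbourhood $U$ such that, for all large
$N$ and all $\omega$,
\[
\Pr_\omega(\hR_N\in U)\le e^{-Na}\sum_{A\in\cA_N}
1_{\{\mu_A(\omega)\in V\}}\,e^{-(1-\eps)\Gamma_\varphi(A)},
\]
where $\cA_N$ is the family of unions $A$ of $M$-cells with
$\big||A|-mN\big|\le\eps mN$.
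\end{proposition}

For $b>1/\alpha$ the sum $z_b=\sum_{j\ge0}e^{-b\varphi(j)}$ is finite, and the sum of
$e^{-b\Gamma_\varphi(A)}$ over all unions of $k$ cells is at most $z_b^k$. A set in
$\cA_N$ has at most $2mN/M$ cells. Hence
\begin{equation}
\label{count}
\sum_{A\in\cA_N}e^{-b\Gamma_\varphi(A)}\le(2z_b)^{2mN/M},\qquad b>1/\alpha.
\end{equation}

The third proposition is the heart of the proof. For $f\in\sC$ put
\[
\Lambda(f)=\sup_{Q\in\cR_\nu}\,[Q(f)-J(Q)].
\]
This is finite. Indeed, if $\rho_0$ is $\rho$ conditioned on a bounded interval of
positive mass, then $\nu\otimes\rho_0^{\otimes\Z}$ lies in $\cR_\nu$ and has conditional
entropy $h(\rho_0\mid\rho)<\infty$.

\begin{proposition}
\label{moments}
Suppose that \eqref{test} holds. Then, for $\nu$-a.e.\ $X$ and all $f\in\sC$,
\[
\limsup_{N\to\infty}\frac1N\log\E_X\big[e^{N\hR_N(f)}\big]\le\Lambda(f).
\]
\end{proposition}

The estimate \eqref{count} loses $1$ in the constant $\alpha$ of \eqref{formula}. The
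following deterministic lemma, proved in Appendix~\ref{summax}, recovers this loss. It
turns a bound on each term of a sum into a bound on the whole sum.

\begin{lemma}
\label{core}
For every $\eps>0$ there is a $C\ge1$ with the following property. If $w_j\ge0$,
$j\in\N$, satisfy
\begin{equation}
\label{corehyp}
\prod_{i=1}^k\frac{w_{j_i}}{j_i-j_{i-1}}\le1
\qquad\text{for all }k\in\N\text{ and }0=j_0<j_1<\dots<j_k,
\end{equation}
then
\[
\sum_{0=j_0<j_1<\dots<j_k}\ \prod_{i=1}^k\frac{w_{j_i}}{(j_i-j_{i-1})^{1+\eps}}\le C^k
\qquad\text{for all }k\in\N.
\]
\end{lemma}


\subsection{Existence of the LDP}
\label{existence}

Assume \eqref{test}. Call $\omega$ \emph{generic} if $\mu_{[0,t)}(\omega)\to\nu$ as
$t\to\infty$. By the ergodic theorem $X$ is a.s.\ generic. Proposition~\ref{lower} with
$A_N=[0,m_QN)$ then gives, for every open $U$,
\[
\liminf_{N\to\infty}\frac1N\log\Pr_X(\hR_N\in U)\ge-\inf_{Q\in U\cap\cR_\nu}J(Q).
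\]
Hence $I_+\le\Ique$.

The set $\cR_\nu$ is convex, because $m_Q$ and $m_Q\Psi_Q$ are affine in $Q$. So $\Ique$
is the lower semi-continuous envelope of the convex function that equals $J$ on
$\cR_\nu$ and $\infty$ elsewhere. By convex duality \cite[Lemma 4.5.8]{DZ98}, applied to
the space of finite signed measures paired with $\sC$,
\[
\Ique(Q)=\sup_{f\in\sC}\,[Q(f)-\Lambda(f)].
\]
Proposition~\ref{moments} and Markov's inequality now give $I_-\ge\Ique$. This proves
part (a). By Lemma~\ref{words}, it also holds for $R_N$.

For part (c), exponential tightness of the unconditional laws implies a.s.\ exponential
tightness of the conditional laws, by Markov's inequality and the Borel--Cantelli lemma
(as in \cite[Section 3.1]{BdH}). Together with the weak LDP this gives the full LDP with
compact level sets \cite[Lemma 1.2.18]{DZ98}. The same argument applies to $R_N$. If
$\nu$ has compact support, then $\hR_N$ is exponentially tight by Section~\ref{prep}. So
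is $R_N$, because $Y^{(i)}$ stays in a compact set whenever $\tau_i$ does.


\subsection{Identification of the rate function}
\label{identification}

We prove part (b) in three steps. Fix an $X$ for which $I_-=I_+=\Ique$, let
$Q\in\Pfin(\Sigma)$ be arbitrary, and put $m=m_Q$.

\step{1}
We first show that
\begin{equation}
\label{sandwich}
J(Q)+(1-\tfrac1\alpha)\,m\,S_\varphi(\Psi_Q;X)\le\Ique(Q)
\le J(Q)+m\,S_\varphi(\Psi_Q;X).
\end{equation}
If $S_\varphi(\Psi_Q;X)<\infty$, then there are $A_n\in\cA$ with
$|A_n|/k(A_n)\to\infty$, $\mu_{A_n}(X)\to\Psi_Q$ and
$\Gamma_\varphi(A_n)/|A_n|\to S_\varphi(\Psi_Q;X)$. Proposition~\ref{lower} with
$N_n=\lceil|A_n|/m\rceil$ bounds $I_-(Q)$ from above, and this gives the second
inequality.

For the first, let $w<S_\varphi(\Psi_Q;X)$. There is a neighbourhood $V$ of $\Psi_Q$
such that, for large $M$, every union $A$ of $M$-cells with $\mu_A(X)\in V$ has
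$\Gamma_\varphi(A)\ge w|A|$. Take $1/\alpha<b<1-\eps$ and $a<J(Q)$. In
Proposition~\ref{coarse}, estimate
\[
e^{-(1-\eps)\Gamma_\varphi(A)}\le e^{-(1-\eps-b)w|A|}\,e^{-b\Gamma_\varphi(A)}
\]
and use \eqref{count}. Letting $M\to\infty$ and $\eps\downarrow0$, we obtain
$\Ique(Q)\ge a+(1-b)mw$. This proves \eqref{sandwich}.

\step{2}
If $\rho$ has finite mean and $\Psi$ is flow-invariant, then
$Q=\Psi\otimes\rho^{\otimes\Z}$ lies in $\Pfin(\Sigma)$, with $J(Q)=0$ and
$\Psi_Q=\Psi$. In case (L) the two bounds in \eqref{sandwich} coincide. In particular
$S_\varphi(\Psi;X)=\Ique(\Psi\otimes\rho^{\otimes\Z})/\E\tau_1$, which is deterministic
and convex in $\Psi$. This gives the formula in Theorem~\ref{sharp}(a).

To treat $S$, apply \eqref{sandwich} to the auxiliary laws
$\rho_r(dt)=(r-1)(1+t)^{-r}dt$ for $r=3,4,\dots$. Call their means $m_r$ and the
corresponding rate functions $I_r$. Almost surely, for all flow-invariant $\Psi$ and all
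$r$,
\[
(r-1)\,S(\Psi;X)\le m_r^{-1}I_r(\Psi\otimes\rho_r^{\otimes\Z})\le r\,S(\Psi;X).
\]
Dividing by $r$ and letting $r\to\infty$, we see that $S(\cdot\,;X)$ is a.s.\ equal to a
deterministic convex function $S(\cdot\mid\nu)$. From now on $X$ is taken in this event
as well.

\step{3}
In case (P) we have $S_\varphi=\alpha S$, and it remains to improve the first inequality
in \eqref{sandwich}. Let $w<S(\Psi_Q\mid\nu)$. Since $S(\cdot\mid\nu)$ is convex and
lower semi-continuous, there is a $g\in C(\Omega)$ with
\[
\Psi_Q(g)>w,\qquad\Psi(g)<S(\Psi\mid\nu)\quad\text{for all }\Psi\in\cP(\Omega).
\]
Write $g_A=\int_Ag(\theta^tX)\,dt$. We claim that, for large $M$,
\begin{equation}
\label{termwise}
g_A\le\Gamma(A)\qquad\text{for all }A\in\cA\text{ with }|A|\ge Mk(A).
\end{equation}
Otherwise there are $A_n$ with $|A_n|/k(A_n)\to\infty$ and $g_{A_n}>\Gamma(A_n)$. Any
limit point $\Psi$ of $\mu_{A_n}(X)$ in the compact space $\cP(\Omega)$ then has
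$S(\Psi\mid\nu)\le\Psi(g)$, which is impossible.

If $A$ consists of the $M$-cells numbered $j_1<\dots<j_k$, and $d_i=j_i-j_{i-1}$ with
$j_0=0$, then $e^{\Gamma(A)}=\prod_i(1+M(d_i-1))$ lies between $\prod_id_i$ and
$\prod_i(Md_i)$. By \eqref{termwise}, the weights $w_j=M^{-1}\exp g_{[(j-1)M,jM)}$
therefore satisfy \eqref{corehyp}. Lemma~\ref{core} gives
\[
\sum_{A\in\cA_N}e^{g_A-(1+\eps)\Gamma(A)}\le(2CM)^{2mN/M},
\]
with $C$ depending only on $\eps$. Take $\eps$ so small that
$\alpha'=(1-\eps)\alpha\ge1+\eps$. Using \eqref{termwise} once more, we have
\[
e^{-(1-\eps)\Gamma_\varphi(A)}=e^{-\alpha'\Gamma(A)}
\le e^{-(\alpha'-\eps)g_A}\,e^{g_A-(1+\eps)\Gamma(A)}.
\]
Insert this into Proposition~\ref{coarse} with $V=\{\mu\colon\,\mu(g)>w\}$, so that
$g_A>w|A|$ in every term. Letting $M\to\infty$ and then $\eps\downarrow0$, we obtain
$\Ique(Q)\ge a+\alpha mw$ for all $a<J(Q)$. This proves \eqref{formula}.

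Finally, in both cases $\Ique$ is lower semi-continuous and is at most $J$ on
$\cR_\nu\subset\Pfin(\Sigma)$. By \eqref{envelope}, it is therefore the lower
semi-continuous extension of its restriction to $\Pfin(\Sigma)$. \qed


\section{Proof of Propositions~\ref{lower}--\ref{moments}}
\label{props}

\subsection{Proof of Proposition~\ref{lower}}

We may assume that $J(Q)<\infty$ and that $U=\{Q'\colon\,|Q'(f)-Q(f)|<3\eps\}$, where
$f$ is a vector of $d$ functions in $\sC$ and $|\cdot|$ is the maximum norm. Choose
$\eta$ as in \eqref{uc}, fix $\lambda>1$, and take $t_0,n_0,C_0$ from
Lemma~\ref{steer}. Let $L$ be a large integer. Below, $o(L)$ refers to $L\to\infty$ with
these parameters fixed. The plan is to tile $A_n$ by intervals of length about $L$, to
choose cut points independently in the tiles, and to join them by links.

\step{1}
A \emph{pattern} is a triple $p=(s,q,\tau)$ with $s\in\eta\N_0\cap[0,L]$,
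$q\in\{0,\dots,L^2\}$ and $\tau\in(0,\infty)^{L^2}$. It \emph{fits} if $s+T_q\le L$. Let
$\pi$ be the law on patterns under which the \emph{label} $(s,q)$ is uniform and $\tau$
is independent of it with law $\rho^{\otimes L^2}$. We construct a law $\mathbf Q$ of
pairs $(\omega,p)$ under which $\omega$ has law $\Psi_Q$, the pattern fits, and
\begin{equation}
\label{pattern}
\begin{gathered}
h(\mathbf Q\mid\Psi_Q\otimes\pi)\le\tfrac LmJ(Q)+o(L),\qquad
\E_{\mathbf Q}[q]=\tfrac Lm+o(L),\\
\big|\E_{\mathbf Q}[f_q(\theta^s\omega,\tau)]-\tfrac LmQ(f)\big|
\le\eps\tfrac Lm+o(L).
\end{gathered}
\end{equation}

Draw $(\omega',\tau',u)$ from $m^{-1}Q(d\omega',d\tau')\,1_{\{0\le u<\tau'_0\}}\,du$ and
put $\omega=\theta^{-u}\omega'$. This is the Palm inversion of $Q$
\cite[Chapter 1]{BB03}: $\omega$ has law $\Psi_Q$, and the points $u+T'_i$, $i\in\Z$,
form a stationary point process of intensity $1/m$. If $\kappa$ is the number of these
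points in $[0,L)$, then Campbell's formula reads
\begin{equation}
\label{campbell}
\E\Big[\sum_{0\le i<\kappa}v\big(\sigma^i(\omega',\tau')\big)\Big]=\frac Lm\,Q(v)
\qquad\text{for measurable }v\ge0.
\end{equation}
Put $s=\eta\lfloor(u\wedge L)/\eta\rfloor$ and $q=(\kappa-1)_+\wedge L^2$. Let
$\tau_i=\tau'_i$ for $i\le\kappa$, and draw the remaining $\tau_i$ independently from
$\rho$. The resulting pattern fits.

The variable $\kappa$ is a sum of $L$ identically distributed integrable variables, so
$\kappa/L$ is uniformly integrable and $\E[\kappa-q]=o(L)$. Together with \eqref{uc} and
\eqref{campbell}, this gives the two estimates on expectations in \eqref{pattern}.

For the entropy, let $v$ be the integrand in \eqref{Jdef}. Given $u$, $\omega'$ and
$(\tau'_i)_{i\le0}$, the later lengths have the same conditional law as under $Q$, and
$\kappa$ is a stopping time for them. By the chain rule, the conditional law of $\tau$
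has mean relative entropy at most $\E\sum_{i<\kappa}v\circ\sigma^i=\frac LmJ(Q)$ with
respect to $\rho^{\otimes L^2}$. By convexity the same bound holds when we condition on
$\omega$ only. Adding the label increases the relative entropy by at most the logarithm
of the number of labels, which is $O(\log L)$. This proves \eqref{pattern}.

\step{2}
Put $L'=L+t_0+1$. We claim that there are points $x_1<\dots<x_B$, depending on $n$, such
that the tiles $[x_j-t_0-1,x_j+L)$ are disjoint subsets of $A_n$ and
\begin{equation}
\label{tiles}
\frac{BL'}{|A_n|}\to1,\qquad\frac1B\sum_{j=1}^B\delta_{\theta^{x_j}\omega_n}\to\Psi_Q.
\end{equation}
Choose integers $K_n\to\infty$ with $K_nk(A_n)/|A_n|\to0$. Pack $A_n$ with as many
disjoint intervals of length $(K_n+1)L'$ as possible. Their number tends to infinity,
and they leave a set of measure $o(|A_n|)$ uncovered. In each of them place $K_n$
adjacent tiles, starting at an independent offset that is uniform on $[0,L')$. The mean
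of the empirical measure in \eqref{tiles} is then within $o(1)$ of
$\mu_{A_n}(\omega_n)$ in total variation, and its integral against any continuous
function has variance tending to $0$. So \eqref{tiles} holds in probability, and hence
for some choice of the offsets.

\step{3}
Put $\xi(\omega,p)=(q,f_q(\theta^s\omega,\tau))\in\R^{1+d}$. This function is bounded,
and continuous in $\omega$. Let $p_1,\dots,p_B$ be independent with law $\pi$, and let
$\mathcal G_n$ be the event that they all fit and that
\[
\Big|\frac1B\sum_{j=1}^B\xi(\theta^{x_j}\omega_n,p_j)-\E_{\mathbf Q}[\xi]\Big|<1.
\]
By \eqref{tiles}, the normalised logarithmic moment generating function of the sum,
restricted to fitting patterns, converges to the finite differentiable function
\[
\Xi(z)=\int\Psi_Q(d\omega)\,\log\int_{\{p\text{ fits}\}}e^{z\cdot\xi(\omega,p)}\,\pi(dp),
\qquad z\in\R^{1+d}.
\]
The variational formula for relative entropy gives
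$\Xi(z)\ge z\cdot\E_{\mathbf Q}[\xi]-h(\mathbf Q\mid\Psi_Q\otimes\pi)$ for all $z$.
Therefore the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98} and \eqref{pattern}
yield
\begin{equation}
\label{GE}
\liminf_{n\to\infty}\frac1B\log\pi^{\otimes B}(\mathcal G_n)\ge-\frac LmJ(Q)-o(L).
\end{equation}

\step{4}
Fix labels $(s_j,q_j)_{j\le B}$ given which $\mathcal G_n$ has conditional probability at
least $\pi^{\otimes B}(\mathcal G_n)$. Apply \eqref{itinerary} with $y_j=x_j+s_j$, and
with $G$ the indicator that the blocks realise $\mathcal G_n$ for these labels.

Suppose that $\tau$ follows the itinerary and $G=1$. For large $n$, both $\sum_jq_j$ and
$N_n$ equal $B(L/m+o(L))$, while the links use at most $n_0B$ steps. By \eqref{uc},
\[
\Big|N_n\hR_{N_n}(f)-\sum_{j=1}^Bf_{q_j}(\theta^{y_j}\omega_n,\beta_j)\Big|
\le\eps N_n+B\,o(L).
\]
Together with \eqref{pattern} and the definition of $\mathcal G_n$, this shows that
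$\hR_{N_n}\in U$ when first $L$ and then $n$ are taken large.

Each interval $[y_{j-1},y_j]$ consists of entire gaps of $A_n$ and a subset of $A_n$. By
subadditivity and concavity of $\varphi$, and because $\varphi(t)=o(t)$,
\[
\sum_{j=1}^B\varphi(y_j-y_{j-1})\le\Gamma_\varphi(A_n)+B\,\varphi(|A_n|/B)
\le\Gamma_\varphi(A_n)+B\,o(L).
\]
Combine this with \eqref{itinerary} and \eqref{GE}, and let $n\to\infty$, $L\to\infty$
and $\lambda\downarrow1$, in this order. \qed


\subsection{Proof of Proposition~\ref{coarse}}

By Lemma~\ref{Jlemma} there are $f\in\sC_0$ and $\delta>0$ with $Q(f)>a+\delta$. Let
$\gamma>0$ be small, and choose $K>2M$ such that $Q(\tau_1=K)=0$ and
$\E_Q[\tau_1;\tau_1>K]<\gamma$. In particular $Q(\tau_1\ge K)<\gamma$. The map
\[
\Theta(Q')=\E_{Q'}\Big[1_{\{\tau_1\le K\}}\int_0^{\tau_1}\delta_{\theta^s\omega}\,ds\Big]
\]
is continuous at $Q$, and $m\Psi_Q-\Theta(Q)$ is a positive measure of mass less than
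$\gamma$.

Let $\mathcal I=\{1\le i\le N\colon\,\tau_i>K\}$, and let $A$ be the union of the
$M$-cells that meet $[0,T_N]\setminus\bigcup_{i\in\mathcal I}(T_{i-1},T_i)$. Then
$N^{-1}|A|\mu_A(\omega)-\Theta(\hR_N)$ is a positive measure of mass at most
$2M(|\mathcal I|+1)/N$. Consequently, if $\gamma$ is small enough, then $Q$ has a
neighbourhood $U$ such that, for large $N$, the event $\hR_N\in U$ implies
\[
\hR_N(f)>a+\delta,\qquad|\mathcal I|\le\gamma N,\qquad A\in\cA_N,\qquad
\mu_A(\omega)\in V.
\]

Since $K>2M$, the gaps of $A$ correspond one-to-one, in order, to the indices in
$\mathcal I$. If $t_i$ is the length of the gap that belongs to $i$, then
$\tau_i\in[t_i,t_i+2M]$. So a given pair $(A,\mathcal I)$ contributes at most
\[
e^{-N(a+\delta)}\,\E_\omega\big[e^{N\hR_N(f)};\ \tau_i\in[t_i,t_i+2M]
\text{ for }i\in\mathcal I\big]
\]
to $\Pr_\omega(\hR_N\in U)$. Integrate out $\tau_N,\dots,\tau_1$ in this order. An index
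outside $\mathcal I$ gives a factor $1$, because $f\in\sC_0$. By \eqref{tailupper}, an
index $i\in\mathcal I$ gives at most $Ce^{-(1-\eps)\varphi(t_i)}$, where $C$ does not
depend on $\gamma$. It remains to sum over $\mathcal I$, and
$\sum_{r\le\gamma N}\binom NrC^r\le e^{\delta N}$ for small $\gamma$. \qed


\subsection{Proof of Proposition~\ref{moments}}

By separability it is enough to treat a single $f\in\sC$. There are four steps.

\step{1}
We begin with trajectories of linear length. For generic $\omega$, every $f\in\sC$ and
every $C<\infty$,
\begin{equation}
\label{linear}
\limsup_{N\to\infty}\frac1N\log\E_\omega\big[e^{N\hR_N(f)};\ T_N\le CN\big]
\le\Lambda(f).
\end{equation}
To see this, suppose that $\hR_N\to Q$ along a sequence of configurations with
$N\to\infty$ and $T_N\le CN$. Then $Q$ is $\sigma$-invariant. For continuous $g\ge0$, the
function $\int_0^{\tau_1}g\circ\theta^s\,ds$ is continuous and non-negative on $\Sigma$,
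and so
\[
\E_Q\Big[\int_0^{\tau_1}g\circ\theta^s\,ds\Big]
\le\liminf\frac1N\int_0^{T_N}g(\theta^t\omega)\,dt\le C\nu(g).
\]
Thus $m_Q\le C$ and $\Psi_Q\ll\nu$. As $\Psi_Q$ is invariant and $\nu$ is ergodic, we get
$Q\in\cR_\nu$.

It follows that every $Q\notin\cR_\nu$ has a neighbourhood $U$ for which the event
$\{\hR_N\in U,\,T_N\le CN\}$ is empty when $N$ is large. For $Q\in\cR_\nu$ and
$\delta>0$, Lemma~\ref{Jlemma} provides a neighbourhood that contributes at most
$e^{N(\Lambda(f)+\delta)}$ to the expectation. Exponential tightness and a finite
covering give \eqref{linear}.

\step{2}
Fix $\eps>0$, and add a constant to $f$ so that $\Lambda(f)=-2\eps$. It suffices to show
that the $\limsup$ in the proposition is a.s.\ at most $\eps$. Let $\ell$ be the range of
$f$, choose $\eta$ as in \eqref{uc}, and define the weight of the window $[0,R]$ by
\[
Z_R(\omega)=\sup_{q\in\N_0}\ \sum_{s\in\eta\N_0}
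\E\big[e^{f_q(\theta^s\omega,\tau)};\ s+T_q\le R\big].
\]
Both endpoints of the trajectory are free. Given $\lambda>1$, take $t_0,n_0,C_0$ from
Lemma~\ref{steer} and put $C_1=C_0+\log n_0+(n_0+2\ell)\|f\|$. We prove the \emph{maximal
inequality}
\begin{equation}
\label{maximal}
\nu\big(Z_R>e^{C_1+\lambda v}\big)\le\frac{7R}{\psi(v)},\qquad R\ge t_0+1,\ v>0.
\end{equation}

Let $p$ be the left-hand side, and suppose that \eqref{maximal} fails. Then $p>0$ and
$\varphi(7R/p)<v$. Call $x$ \emph{good} if $Z_R(\theta^x\omega)>e^{C_1+\lambda v}$. By
the ergodic theorem we can fix a generic $\omega$ for which the good points have density
$p$ in $[0,\infty)$. Let $t$ be large and $B=\lfloor pt/(5R)\rfloor$. The intervals of
radius $2R$ around a maximal $2R$-separated set of good points in $[2R,t]$ cover all good
points in $[2R,t]$. So there are good points $2R\le x_1<\dots<x_B\le t$ at mutual
distance at least $2R$. For each $j$, let $q_j$ be a value of $q$ for which the sum in
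$Z_R(\theta^{x_j}\omega)$ exceeds $e^{C_1+\lambda v}$.

For $s_1,\dots,s_B\in\eta\N_0\cap[0,R]$, apply \eqref{itinerary} with $y_j=x_j+s_j$ and
\[
G=\prod_{j=1}^B\exp\big[f_{q_j}(\theta^{y_j}\omega,\beta_j)\big]\,
1_{\{s_j+|\beta_j|\le R\}}.
\]
By concavity,
$\sum_j\varphi(y_j-y_{j-1})\le B\varphi((t+R)/B)\le B\varphi(7R/p)$, whatever the $s_j$
are. After this estimate the sum over $s_1,\dots,s_B$ factorises, and we obtain
\begin{equation}
\label{chain}
\sum_{s_1,\dots,s_B}\E\big[G;\ \tau\text{ follows the itinerary}\big]
\ge\exp\big[B\big(C_1-C_0+\lambda v-\lambda\varphi(7R/p)\big)\big].
\end{equation}
A given $\tau$ follows at most $n_0^B$ of these itineraries, because the numbers of steps
in the links determine the $s_j$. The total number $N$ of steps in links and blocks takes
at most $n_0B$ values. If $\tau$ follows the itinerary and $G>0$, then $T_N\le2t$ and, by
\eqref{uc},
\[
G\le\exp\big[N\hR_N(f+\eps)+B(n_0+2\ell)\|f\|\big].
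\]
Hence \eqref{chain} shows that for each large $t$ there is an $N$ with
\[
\E_\omega\big[e^{N\hR_N(f+\eps)};\ T_N\le2t\big]
\ge\frac1{n_0B}\,e^{\lambda B(v-\varphi(7R/p))}\ge e^{ct},
\]
where $c>0$ does not depend on $t$. This forces $N\|f+\eps\|\ge ct$, so that $N\to\infty$
and $2t\le CN$ for a fixed $C$. Since $\Lambda(f+\eps)<0$, we have a contradiction with
\eqref{linear}. This proves \eqref{maximal}.

\step{3}
Apply \eqref{maximal} with $R=\psi(\lambda^k)$ and $v=\lambda^{k+1}$. By \eqref{test} and
the Borel--Cantelli lemma, a.s.\ $\log Z_{\psi(\lambda^k)}(X)\le C_1+\lambda^{k+2}$ for
all large $k$. Moreover, \eqref{test} implies that
$\psi(\lambda^k)/\psi(\lambda^{k-1})\to\infty$. So, for fixed $D$ and large $k$, we have
$D\psi(v)\le\psi(\lambda^k)$ whenever $\lambda^{k-2}<v\le\lambda^{k-1}$. As $Z_R$ is
non-decreasing in $R$, this gives $\log Z_{D\psi(v)}(X)\le C_1+\lambda^4v$ for large $v$.
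Letting $\lambda\downarrow1$ along a sequence, we conclude that a.s.
\begin{equation}
\label{window}
Z_{D\psi(v)}(X)\le e^{v+o(v)}\quad\text{as }v\to\infty,\qquad\text{for every }D<\infty.
\end{equation}
In words, no window is worth more than the cost of a jump of comparable length.

\step{4}
We now cut an arbitrary trajectory into a bounded number of parts to which
\eqref{window} applies. By \eqref{tailupper} and $\alpha>1$, we have
$\E e^{b\varphi(\tau_1)}<\infty$ for some $b>0$. So there is a $K$ such that trajectories
with $\sum_{i=1}^N\varphi(\tau_i)>KN$ contribute at most $1$ to $\E_Xe^{N\hR_N(f)}$.
Consider the remaining trajectories.

Fix $\delta>0$ and put $D=K/\delta$. Call $i\in\{1,\dots,N\}$ a \emph{record} if
$\varphi(\tau_i)>\delta N$ and $\tau_i>\tau_{i'}$ for all $1\le i'<i$. Let
$i_1<\dots<i_r$ be the records, so that $0\le r\le D$. Put $i_0=0$, $i_{r+1}=N+1$, and
\[
v_0=\delta N,\qquad v_j=\lceil\varphi(\tau_{i_j})\rceil\in[\delta N,KN+1]
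\quad(1\le j\le r).
\]
Every step with $1\le i<i_{j+1}$ satisfies $\tau_i\le\psi(v_j)$, and hence
$\tau_i\le\varphi(\tau_i)\psi(v_j)/v_j$ by concavity. Summing over $i$, we get
\begin{equation}
\label{confined}
T_{i_{j+1}-1}\le D\psi(v_j),\qquad0\le j\le r.
\end{equation}
Let $\beta_j$ be the block of the $q_j=i_{j+1}-i_j-1$ steps strictly between $i_j$ and
$i_{j+1}$, and let $s_j=\eta\lfloor T_{i_j}/\eta\rfloor$. By \eqref{uc} and
\eqref{confined},
\[
N\hR_N(f)\le\sum_{j=0}^rf_{q_j}(\theta^{s_j}X,\beta_j)+\eps N+O(1),\qquad
s_j+|\beta_j|\le D\psi(v_j).
\]

Fix the data $r$ and $(i_j,v_j)_{j\le r}$, for which there are polynomially many choices
in $N$. Let $j\ge1$. Given the steps before $i_j$, the probability that
$\lceil\varphi(\tau_{i_j})\rceil=v_j$ and that $s_j$ takes a prescribed value is at most
$e^{-v_j+o(N)}$, uniformly, by \eqref{tailupper}. We integrate out the blocks and the
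record steps from the last to the first, summing over $s_j$ each time. The contribution
of the fixed data is then at most
\[
e^{\eps N+o(N)}\,Z_{D\psi(v_0)}(X)\prod_{j=1}^re^{-v_j}Z_{D\psi(v_j)}(X)
\le e^{(\eps+\delta)N+o(N)},
\]
where we use \eqref{window}, and where $o(N)$ is uniform in the data. Summing over the
data and letting $\delta\downarrow0$ completes the proof. \qed


\section{Proof of Theorems~\ref{brownian}--\ref{sharp}}
\label{further}

\subsection{Proof of Theorem~\ref{brownian}}

We use two classical LDPs, both with convex rate functions that have compact level sets.
\begin{itemize}
\item[(i)] The unconditional laws $\sL(R_N)$ satisfy the LDP with rate $N$ and rate
function $H(\cdot\mid Q_{\rho,\WM})$, whose only zero is $Q_{\rho,\WM}$. This is the
process-level Sanov theorem \cite[Section 6.5.3]{DZ98}.
\item[(ii)] The laws of $\mu_{[0,t)}(X)$ satisfy the LDP on $\cP(\Omega)$ with rate $t$
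and rate function $H(\cdot\mid\WM)$. This follows from the same theorem, applied to the
unit pieces of $X$, by contraction under the map
$\Psi\mapsto\int_0^1\Psi\circ(\theta^s)^{-1}ds$. Indeed, this map fixes flow-invariant
laws and does not increase specific relative entropy.
\end{itemize}
Call $g\in C_b(\Omega)$ \emph{local} if it depends only on $\omega|_{[-r,r]}$ for some
$r$. Local functions generate the topology of $\cP(\Omega)$.

\step{1}
For every invariant ergodic $\nu$,
\begin{equation}
\label{Supper}
S(\Psi\mid\nu)\le\sup_{V\ni\Psi}\ \liminf_{M\to\infty}
\Big[-\frac1M\log\nu\big(\mu_{[0,M)}\in V\big)\Big].
\end{equation}
Indeed, let $V$ be open and convex, and suppose that $p=\nu(\mu_{[0,M)}\in V)>0$. The
points $x$ with $\mu_{[x,x+M)}(X)\in V$ a.s.\ have density $p$. For large $t$ there are
therefore $B\ge pt/(3M)$ of them in $[0,t]$ at mutual distance at least $M$. The union
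$A$ of the corresponding intervals has $\mu_A(X)\in V$ and $|A|=BM\ge Mk(A)$. By
concavity, $\Gamma(A)\le B\log(1+3M/p)$. This proves \eqref{Supper}, and (ii) then gives
$S(\cdot\mid\WM)\le H(\cdot\mid\WM)$.

\step{2}
Let $w<H(\Psi\mid\WM)$. By convex duality there is a local $g$ with $\Psi(g)>w$ and
$\sup_{\Psi'}[\Psi'(g)-H(\Psi'\mid\WM)]<0$. Write $g_A=\int_Ag(\theta^tX)\,dt$ again. By
(ii) and Varadhan's lemma, $\E\exp g_{[0,t)}\le1$ for large $t$. The integrals over
different cells become independent once we remove a piece of length $r$ at both ends of
each cell. Hence, for large $M$,
\begin{equation}
\label{indep}
\E\,e^{g_A}\le e^{2r\|g\|\,|A|/M}\qquad\text{for every union }A\text{ of }M\text{-cells}.
\end{equation}
It follows that for $\eps>0$ there is a $C$, independent of $M$, such that the sum of
$\exp[g_A-(1+\eps)\Gamma(A)-C|A|/M]$ over all finite unions of $M$-cells has finite mean.
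In particular, its terms are a.s.\ bounded.

For general $A\in\cA$, the union $A'$ of the cells that meet $A$ satisfies
$|A'\setminus A|\le2Mk(A)$ and $\Gamma(A')\le\Gamma(A)$. Apply the bound just obtained to
the sets $A'$, along a sequence of sets $A$ that realises \eqref{Sdef}. We find
$w\le(1+\eps)S(\Psi\mid\WM)+C/M$. Letting $M\to\infty$ and $\eps\downarrow0$, we conclude
that $S(\cdot\mid\WM)=H(\cdot\mid\WM)$.

\step{3}
Let $m=m_Q<\infty$. By (i) and Lemma~\ref{words}, both local rates of the unconditional
laws $\sL(\hR_N)$ at $Q$ equal $H(Q\mid Q_{\rho,\WM})$. We compute them in a second way.

Suppose that $H(\Psi_Q\mid\WM)<\infty$. By (ii) there are neighbourhoods $V_N$ shrinking
to $\Psi_Q$ with
\[
\liminf_{N\to\infty}\frac1N\log\WM\big(\mu_{[0,mN)}\in V_N\big)\ge-mH(\Psi_Q\mid\WM).
\]
Proposition~\ref{lower} applies to every sequence $\omega_N$ chosen from these events.
Integrating over the environment, we get
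$H(Q\mid Q_{\rho,\WM})\le J(Q)+mH(\Psi_Q\mid\WM)$. This inequality is trivial if
$H(\Psi_Q\mid\WM)=\infty$.

Conversely, take $a<J(Q)$, take $w$ and $g$ as in Step 2 for $\Psi=\Psi_Q$, and let
$V=\{\mu\colon\,\mu(g)>w\}$. By \eqref{indep},
$\WM(\mu_A\in V)\le\exp[-|A|(w-2r\|g\|/M)]$. Integrate the bound in
Proposition~\ref{coarse} and use \eqref{count} with $b=1-\eps$. Letting $M\to\infty$ and
$\eps\downarrow0$, we get $H(Q\mid Q_{\rho,\WM})\ge a+mw$. This proves \eqref{identity}.

Formula \eqref{formula} now becomes \eqref{BdHformula}. By (i) the laws $\sL(R_N)$ are
exponentially tight, so Theorem~\ref{main}(c) gives the full LDP with compact level sets.
In particular $\Ique$ has a zero. Since $\Ique\ge H(\cdot\mid Q_{\rho,\WM})$, by
\eqref{BdHformula} and lower semi-continuity, this zero is $Q_{\rho,\WM}$. \qed

\begin{remark}
\label{fbm}
Let $X$ be fractional Brownian motion with Hurst index $\mathsf H>\tfrac12$, and let
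$\nu_k$ be the law of $(X_t+kt)_{t\in\R}$. On an interval of length $t$, the relative
entropy of $\nu_k$ with respect to $\nu$ is a constant times $k^2t^{2-2\mathsf H}$
\cite{NVV99}, which is $o(t)$. The ergodic theorem for $\nu_k$ and the entropy inequality
give $\nu(\mu_{[0,M)}\in V)=e^{-o(M)}$ for every neighbourhood $V$ of $\nu_k$. So
$S(\nu_k\mid\nu)=0$ by \eqref{Supper}. With $\rho_0$ as in Section~\ref{three}, it follows
in case (P) that $\Ique(\nu_k\otimes\rho_0^{\otimes\Z})=h_0:=h(\rho_0\mid\rho)$ for all
$k\in\N$.

The open set $U_k=\{Q\colon\,Q(\omega(1)>k/2)>\tfrac12\}$ contains
$\nu_k\otimes\rho_0^{\otimes\Z}$, and $\hR_N$ is a.s.\ not $\sigma$-invariant. By the
lower bound there are $N_k\ge k$ and compact sets $K_k\subset U_k\setminus\Pinv(\Sigma)$
with $\Pr_X(\hR_{N_k}\in K_k)\ge e^{-N_k(h_0+1)}$. The union of the $K_k$ is closed,
because a tight family meets only finitely many $U_k$. Since $\Ique=\infty$ on this union,
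the upper bound fails for it.
\end{remark}


\subsection{Proof of Theorem~\ref{sharp}}

Part (a) was proved in Section~\ref{proof}. For part (b), fix $\lambda>1$ for which the
series in \eqref{test} diverges. Put $m=\E\tau_1<\infty$, and choose
$\delta\in(0,\tfrac1{24})$ so small that
\begin{equation}
\label{delta}
(1-24\delta)m-2\delta>m/\lambda.
\end{equation}
We build an environment with rare stretches on a sequence of scales. On infinitely many
scales the origin is unusually close to such a stretch, and on infinitely many others it
is not.

\step{1}
There are numbers $M_i>0$ and $P_i=\psi(M_i)$, $i\in\N$, with
\begin{equation}
\label{scales}
M_i<\delta^2M_{i+1},\qquad\frac{M_1}{P_1}<\delta,\qquad
\frac{M_{i+1}}{P_{i+1}}<\delta\,\frac{M_i}{P_i},\qquad
\sum_i\frac{\psi(M_i/\lambda)}{P_i}=\infty.
\end{equation}
We take the $M_i$ among the powers of $\lambda$. If the terms of the series in
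\eqref{test} do not tend to $0$, then a sufficiently sparse subsequence works, because
$v/\psi(v)\to0$. If they do tend to $0$, then so does the ratio of consecutive terms of
the sequence $\lambda^k/\psi(\lambda^k)$. In that case we let $k$ run through the tail of
a residue class, to a large modulus, along which the series diverges. After perturbing
the $M_i$ slightly, we may also assume that the numbers $1/P_i$ are rationally
independent.

Let $\zeta_i$ be independent and uniform on $[0,P_i)$, and put
\[
E_i=\zeta_i+P_i\Z+[0,M_i),\qquad E=\bigcup_{i\in\N}E_i,\qquad X_t=\int_0^t1_E(s)\,ds.
\]
The process $X$ is $1$-Lipschitz. Its increments are stationary and ergodic, since they
form a factor of an ergodic linear flow on $\prod_i\R/P_i\Z$. We take for $\Omega$ the
compact set of $1$-Lipschitz paths. Let $\omega^*(t)=t$ and
$Q^*=\delta_{\omega^*}\otimes\rho^{\otimes\Z}$, so that $J(Q^*)=0$ and
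$\Psi_{Q^*}=\delta_{\omega^*}$.

\step{2}
By \eqref{scales} and the second Borel--Cantelli lemma, a.s.\
$\zeta_i\le\psi(M_i/\lambda)$ for infinitely many $i$. Along these $i$, the sets
$A_i=[\zeta_i,\zeta_i+M_i)$ satisfy $\Gamma_\varphi(A_i)\le|A_i|/\lambda$ and
$\mu_{A_i}(X)\to\delta_{\omega^*}$. Proposition~\ref{lower} gives
\begin{equation}
\label{lucky}
I_-(Q^*)\le m/\lambda\qquad\text{a.s.}
\end{equation}

\step{3}
Put $L_i=M_i/\delta$, and let $\mathcal E_i$ be the event that no $E_j$ with $j>i$ meets
$[0,2\psi(L_i)]$. Convexity of $\psi$ gives $\psi(L_i)/P_j\le L_i/M_j$ for $j>i$, so
\[
\Pr(\mathcal E_i^c)\le\sum_{j>i}\frac{2\psi(L_i)+M_j}{P_j}\le6\delta<1.
\]
By Fatou's lemma and Kolmogorov's zero-one law, a.s.\ infinitely many $\mathcal E_i$
occur. We claim that on $\mathcal E_i$, for large $i$,
\begin{equation}
\label{harvest}
|A\cap E|\le\Gamma_\varphi(A)+18\delta L_i\qquad
\text{for all }A\in\cA\text{ with }|A|\le2L_i\text{ and }\Gamma_\varphi(A)\le L_i.
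\end{equation}

Since $\psi$ is superadditive, such an $A$ has $\sup A\le2L_i+\psi(L_i)\le2\psi(L_i)$. So
it does not meet $E_j$ for $j>i$. Suppose that $A$ meets $n_j\ge1$ components of $E_j$.
Then $A$ and its gaps cover $n_j-1$ intervals of length $P_j-M_j$ that are separated from
each other by points of $A$. Hence
$(n_j-1)(P_j-M_j)\le|A|+\sum_G(|G|\wedge P_j)$, where $G$ runs over the gaps. Summing
$n_jM_j$ over $j\le i$ and using \eqref{scales}, we get
\[
|A\cap E|\le2M_i+\frac1{1-\delta}\Big[2\delta|A|+\sum_G\chi(|G|)\Big],\qquad
\chi(t)=\sum_{j\in\N}M_j\Big(\frac t{P_j}\wedge1\Big).
\]
The function $\chi$ is linear between consecutive points of $0,P_1,P_2,\dots$, and
\eqref{scales} gives $\chi(P_j)\le(1+3\delta)M_j=(1+3\delta)\varphi(P_j)$. As $\varphi$ is
concave, $\chi\le(1+3\delta)\varphi$ everywhere. This proves \eqref{harvest}.

\step{4}
Apply Proposition~\ref{coarse} to $Q^*$, with $a=-\delta$, $\eps=\delta$, $M\ge1/\delta$,
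$N=\lfloor L_i/m\rfloor$ and $V=\{\mu\colon\int\omega(1)\,\mu(d\omega)>1-\delta\}$. We have
$\int_A(X_{t+1}-X_t)\,dt\le|A\cap E|+k(A)$. So, for large $i$, every $A\in\cA_N$ with
$\mu_A(X)\in V$ satisfies
\[
|A\cap E|\ge(1-2\delta)|A|\ge(1-4\delta)L_i.
\]
On $\mathcal E_i$, \eqref{harvest} then forces $\Gamma_\varphi(A)\ge(1-22\delta)L_i$.
Using \eqref{count} with $b=\delta$ and $M$ large, we obtain
\[
\Pr_X(\hR_N\in U)\le\exp\big[2\delta N-(1-2\delta)(1-22\delta)mN\big]
\]
for infinitely many $N$. By \eqref{delta} and \eqref{lucky}, a.s.\
$I_+(Q^*)>m/\lambda\ge I_-(Q^*)$. By Lemma~\ref{words}, the two local rates of
$\sL(R_N\mid X)$ differ as well, and so the full LDP fails. These laws are exponentially
tight, so the weak LDP fails too. \qed


\appendix

\section{Basic facts about flows and words}
\label{topo}

The first lemma is a standard construction, included for completeness.

\begin{lemma}
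\label{embed}
A Polish space with a jointly continuous flow is equivariantly homeomorphic to an
invariant Borel subset of a compact metric space with a jointly continuous flow.
\end{lemma}

\begin{proof}
Let $d\le1$ be a metric on $\Omega$, let $(x_j)$ be a dense sequence, and put
$g_{j,n}(\omega)=n\int_0^{1/n}d(\theta^s\omega,x_j)\,ds$. The function
$t\mapsto g_{j,n}(\theta^t\omega)$ lies in the space of $n$-Lipschitz maps $\R\to[0,1]$.
This space is compact under locally uniform convergence, and translations act
continuously on it. Taking all $j,n\in\N$ together, we get a continuous equivariant map
$\iota$ into a compact metrisable product.

Suppose that $\iota(\omega_k)\to\iota(\omega)$. Given $\eps>0$, choose $j$ and $n>1/\eps$
with $d(\omega,x_j)<\eps$ and $g_{j,n}(\omega)<\eps$. For large $k$ there is an
$s\in[0,\eps]$ with $d(\theta^s\omega_k,\omega)<2\eps$. So $\theta^{s_k}\omega_k\to\omega$
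for some $s_k\to0$, and joint continuity gives $\omega_k\to\omega$. Thus $\iota$ is a
homeomorphism onto its image, which is Borel because it is Polish.
\end{proof}

In the path setting, let $Y\colon\Sigma\to F^\N$ be the continuous map that cuts out the
words. Any $Q\in\Pinv(F^\N)$ extends to a two-sided stationary word sequence, for which
$T_i\to\pm\infty$ as $i\to\pm\infty$ by Poincar\'e recurrence. Concatenating the words
gives a law $\widehat Q\in\Pinv(\Sigma)$ with $\widehat Q\circ Y^{-1}=Q$.

\begin{lemma}
\label{words}
The map $Q\mapsto\widehat Q$ is an affine homeomorphism from $\Pinv(F^\N)$ onto
$\Pinv(\Sigma)$. Under any law of $(X,\tau)$, the local rates of $R_N$ at $Q$ equal those
of $\hR_N$ at $\widehat Q$.
\end{lemma}

\begin{proof}
Let $Q_n\in\cP(\Sigma)$ be such that $Q_n\circ\sigma^{-1}-Q_n\to0$ in total variation. We
claim that $Q_n\to\widehat Q$ if and only if $Q_n\circ Y^{-1}\to Q$. One direction is the
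continuity of $Y$. For the other, let $f\in C_b(\Sigma)$ depend only on
$\omega|_{[-r,r]}$ and $(\tau_i)_{|i|\le r}$. Such functions determine weak convergence.
Put $\chi(t)=(t-r)_+\wedge1$ and $\chi_k=\chi(T_k)\chi(T_{2k}-T_k)$ for $k>r$. Both
$\chi_k$ and $\chi_k\cdot(f\circ\sigma^k)$ are bounded continuous functions of the first
$2k$ words. Therefore
\[
\limsup_{n\to\infty}|Q_n(f)-\widehat Q(f)|\le2\|f\|\,\widehat Q(1-\chi_k),
\]
and the right-hand side tends to $0$ as $k\to\infty$.

Applied to invariant $Q_n$, the claim gives the first assertion. Next, the $k$-word
marginals of $R_N$ and $\hR_N\circ Y^{-1}$ differ by $O(k/N)$ in total variation. So, along
any sequence of configurations with $N\to\infty$, we have $R_N\to Q$ if and only if
$\hR_N\to\widehat Q$. Hence for each neighbourhood $U$ of $\widehat Q$ there is a
neighbourhood $U'$ of $Q$ with $\{R_N\in U'\}\subset\{\hR_N\in U\}$ for all large $N$, and
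vice versa. This gives the second assertion.
\end{proof}


\section{Proof of Lemma~\ref{core}}
\label{summax}

We compare a sum with a maximum on a binary tree, and then average over the position of
the tree. The two recursions in \eqref{recursions} are relatives of the hierarchical
pinning model of Derrida, Hakim and Vannimenus~\cite{DHV92} and of its simplification by
Derrida and Retaux~\cite{DR14}. It is enough to prove the lemma with exponent $1+3\eps$.

\step{1}
Put $c=2^{-1-\eps}$, $\delta=1-2c$ and $\kappa=\delta^2/8$. Let $\tilde w_j\ge0$,
$j\in\N_0$, be arbitrary weights. For a dyadic interval $D\subset\N_0$ and a non-empty set
$A\subset D$, let $e_D(A)$ be the number of proper dyadic subintervals of $D$, singletons
included, that meet $A$. Define
\[
s(D)=\sum_{\emptyset\ne A\subset D}c^{\,e_D(A)}\prod_{j\in A}(\kappa\tilde w_j),\qquad
b(D)=\max_{\emptyset\ne A\subset D}2^{-e_D(A)}\prod_{j\in A}\tilde w_j.
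\]
We claim that
\begin{equation}
\label{tree}
s(D)\le\delta+\kappa\,b(D).
\end{equation}
This is clear for singletons. If $s_1,s_2$ and $b_1\ge b_2$ are the values for the two
halves of $D$, then
\begin{equation}
\label{recursions}
s(D)=c(s_1+s_2)+c^2s_1s_2,\qquad b(D)=\max\{\tfrac12b_1,\tfrac14b_1b_2\}.
\end{equation}
Since $c=\frac12(1-\delta)$, the induction hypothesis gives
\[
s(D)\le\delta-\tfrac34\delta^2+\kappa\big(\tfrac12-\tfrac\delta4\big)(b_1+b_2)
+\tfrac14\kappa^2b_1b_2.
\]
If $b_2\ge8$, then the right-hand side is at most
$\delta+\kappa(\frac18+\frac\kappa4)b_1b_2\le\delta+\frac14\kappa b_1b_2$. If $b_2<8$,
then it is at most
$\delta-\frac34\delta^2+4\kappa+\kappa(\frac12-\frac\delta4+2\kappa)b_1
\le\delta+\frac12\kappa b_1$. This proves \eqref{tree}.

\step{2}
Let $\Delta(a,a')\ge|a-a'|$ be the size of the smallest dyadic interval that contains $a$
and $a'$. For $A=\{a_0<\dots<a_k\}\subset D$ we have
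\begin{equation}
\label{edges}
2^{e_D(A)}=|D|\prod_{i=1}^k\Delta(a_{i-1},a_i).
\end{equation}
Fix $n\in\N_0$, $D=\{0,\dots,2^{n+1}-1\}$ and $u\in\{0,\dots,2^n-1\}$. Put
$\tilde w_u=|D|$, put $\tilde w_{u+j}=w_j$ for $1\le j\le2^n$, and let all other weights
vanish. By \eqref{corehyp} and \eqref{edges} we have $b(D)\le1$; for sets that do not
contain $u$, use $j_1\le|D|$. Hence $s(D)\le2$. Keeping only the sets
$\{u,u+j_1,\dots,u+j_k\}$, we find
\[
\sum_{0=j_0<\dots<j_k\le2^n}\ \prod_{i=1}^k
\frac{w_{j_i}}{\Delta(u+j_{i-1},u+j_i)^{1+\eps}}\le2\kappa^{-k-1}|D|^\eps.
\]

\step{3}
Now let $u$ be uniform, and write $d_i=j_i-j_{i-1}$. For every $r\in\N_0$, the probability
that $\Delta(u+j_{i-1},u+j_i)>2^r$ is at most $1\wedge d_i2^{-r}$. Summing over $r$, we get
$\E\log_2\Delta(u+j_{i-1},u+j_i)\le\log_2d_i+3$. Jensen's inequality therefore gives
\[
\sum_{0=j_0<\dots<j_k\le2^n}\ \prod_{i=1}^k\frac{w_{j_i}}{d_i^{1+\eps}}\le C_1^k\,2^{n\eps},
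\]
with $C_1$ depending only on $\eps$. If $2^{n-1}<j_k\le2^n$, then
$\prod_id_i\ge2^{n-1}/k$. Consequently
\[
\sum_{0=j_0<\dots<j_k}\ \prod_{i=1}^k\frac{w_{j_i}}{d_i^{1+3\eps}}
\le C_1^k(2k)^{2\eps}\sum_{n\ge0}2^{-n\eps}\le C^k.
\]
This completes the proof. \qed


\begin{thebibliography}{99}

\bibitem{BB03}
F.\ Baccelli and P.\ Br\'emaud, \emph{Elements of Queueing Theory}, 2nd ed., Springer,
Berlin, 2003.

\bibitem{Bi08}
M.\ Birkner, Conditional large deviations for a sequence of words, Stochastic Process.\
Appl.\ 118 (2008) 703--729.

\bibitem{BGdH10}
M.\ Birkner, A.\ Greven and F.\ den Hollander, Quenched large deviation principle for
words in a letter sequence, Probab.\ Theory Related Fields 148 (2010) 403--456.

\bibitem{BGdH23}
M.\ Birkner, A.\ Greven and F.\ den Hollander, Correction to: Quenched large deviation
principle for words in a letter sequence, Probab.\ Theory Related Fields 187 (2023)
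523--569.

\bibitem{BdH}
M.\ Birkner and F.\ den Hollander, A quenched large deviation principle in a continuous
scenario, arXiv:1312.2521.

\bibitem{BdHO15}
E.\ Bolthausen, F.\ den Hollander and A.A.\ Opoku, A copolymer near a selective
interface: variational characterization of the free energy, Ann.\ Probab.\ 43 (2015)
875--933.

\bibitem{Co89}
F.\ Comets, Large deviation estimates for a conditional probability distribution.
Applications to random interaction Gibbs measures, Probab.\ Theory Related Fields 80
(1989) 407--432.

\bibitem{DZ98}
A.\ Dembo and O.\ Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed.,
Springer, New York, 1998.

\bibitem{DHV92}
B.\ Derrida, V.\ Hakim and J.\ Vannimenus, Effect of disorder on two-dimensional wetting,
J.\ Stat.\ Phys.\ 66 (1992) 1189--1213.

\bibitem{DR14}
B.\ Derrida and M.\ Retaux, The depinning transition in presence of disorder: a toy
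model, J.\ Stat.\ Phys.\ 156 (2014) 268--290.

\bibitem{DV83}
M.D.\ Donsker and S.R.S.\ Varadhan, Asymptotic evaluation of certain Markov process
expectations for large time IV, Comm.\ Pure Appl.\ Math.\ 36 (1983) 183--212.

\bibitem{Fe71}
W.\ Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.\ II,
2nd ed., Wiley, New York, 1971.

\bibitem{dHP14}
F.\ den Hollander and J.\ Poisat, Large deviation principles for words drawn from
correlated letter sequences, Electron.\ Commun.\ Probab.\ 19 (2014), arXiv:1303.5383.

\bibitem{dHZ}
F.\ den Hollander and M.\ Zamparo, Quenched large deviations in renewal theory,
arXiv:2309.07502.

\bibitem{NVV99}
I.\ Norros, E.\ Valkeila and J.\ Virtamo, An elementary approach to a Girsanov formula
and other analytical results on fractional Brownian motions, Bernoulli 5 (1999) 571--587.

\bibitem{RS11}
F.\ Rassoul-Agha and T.\ Sepp\"al\"ainen, Process-level quenched large deviations for
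random walk in random environment, Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.\ 47
(2011) 214--242.

\bibitem{RSY13}
F.\ Rassoul-Agha, T.\ Sepp\"al\"ainen and A.\ Yilmaz, Quenched free energy and large
deviations for random walks in random potentials, Comm.\ Pure Appl.\ Math.\ 66 (2013)
202--244.

\bibitem{Se93}
T.\ Sepp\"al\"ainen, Large deviations for lattice systems I. Parametrized independent
fields, Probab.\ Theory Related Fields 96 (1993) 241--260.

\end{thebibliography}

\end{document}
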